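# Short proofs of the Jin–Ke–Wang phase transitions for high-dimensional clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Ke and Wang found the exact boundary between possible and impossible two-class clustering with rare and weak features. We prove both sides of their theorem in about a page, from one application of Jensen's inequality. The proof uses their estimators and gives explicit finite-sample bounds. Separately, we give a short proof of their phase transition for IF-PCA, which also proves their conjecture that the correlation with the labels vanishes below the transition.

## 1. The theorem, earlier work, and what is new

We observe the $n\times p$ matrix

$$X=[x_1,\dots,x_p]=\ell\mu'+Z.$$

The labels $\ell_i$ are uniform signs. Each $\mu(j)$ equals $\tau>0$ with probability $\epsilon$ and is $0$ otherwise. The entries of $Z$ are standard normal, and all these variables are independent. Let $S_0$ be the support of $\mu$ and let $s=p\epsilon$.

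For a possibly randomized rule $\hat\ell(X)\in\{\pm1\}^n$, let $L$ be the fraction of indices with $\hat\ell_i\ne\ell_i$. The risk used in [1] is $\mathrm{Hamm}=\min(\mathbb EL,1-\mathbb EL)$, so

$$\mathbb E\min(L,1-L)\le \mathrm{Hamm}\le \mathbb EL .$$

We bound the left quantity from below and the right quantity from above.

The aggregation rules of [1] are

$$\hat S_N=\operatorname*{argmax}_{|S|=N}\|X\mathbf 1_S\|_1,\qquad \hat\ell_N=\operatorname{sgn}(X\mathbf 1_{\hat S_N}).$$

Simple aggregation is $N=p$, and sparse aggregation is $N=\lceil s\rceil$.

**Theorem 1** (the main theorem of [1]: its Theorems 1.1 and 1.2). *Fix $\theta,\beta\in(0,1)$ and $\alpha>0$. Let $n=p^\theta$ (rounded), $\epsilon=p^{-\beta}$, $\tau=p^{-\alpha}$, and $p\to\infty$. Put*

$$\eta_1=\tfrac12-\beta,\qquad \eta_2=\tfrac12\min(\theta,1-\beta).$$

1. *If $\alpha>\max(\eta_1,\eta_2)$, then $\mathbb E\min(L,1-L)\to\frac12$, uniformly over all rules.*
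2. *If $\alpha<\eta_1$, then $\mathbb EL\to0$ for $\hat\ell_p$. If $\alpha<\eta_2$, then $\mathbb EL\to0$ for $\hat\ell_{\lceil s\rceil}$.*

Since $\eta_1>\eta_2$ exactly when $\beta<(1-\theta)/2$, the curve $\max(\eta_1,\eta_2)$ is the three-piece boundary $\eta^{clu}_\theta(\beta)$ of [1].

**Earlier work.** The lower bound in [1] tests each label given all the others, and then splits into two arguments. One expands a Hellinger affinity in the posterior inclusion probabilities. The other truncates a likelihood-ratio integral. The upper bound treats the two rules separately. For sparse aggregation it uses exact recovery by an oracle and a uniform bound on the operator norms of all $N$-column submatrices.

Later, Ndaoud [2] found sharp minimax results for an unstructured centre, also by reduction to a supervised problem. Löffler, Wein and Bandeira [3] and Even, Giraud and Verzelen [4] gave algorithms and low-degree computational lower bounds for sparse clustering. I know of no earlier simplification of the proof of Theorem 1.

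**What is new.**

- Section 2 derives both halves of Theorem 1 from one elementary inequality. The lower bound works with columns, so the only computation is the divergence of one column from pure noise. The upper bound is one estimate for all $N\ge s$. No posterior distributions, Hellinger expansions or random matrix theory are needed.
- Section 3, which is independent of Section 2, reproves the IF-PCA transition [1, Theorem 1.4]. Below the transition, [1] shows that the correlation is at most some $c_0<1$. It conjectures that the correlation tends to $0$ for every threshold parameter $q\in(0,1)$, and proves this for a restricted range. We prove the conjecture. A short stretching argument replaces the truncated chi-square moment calculations and the lower bound on the top eigenvalue used in [1].

The results of [1] on computational bounds, signal recovery and testing are separate statements and are not treated here.

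## 2. Proof of Theorem 1

The following lemma is the standard Donsker–Varadhan argument; see [5] for a close variant.

**Lemma 1.** *Let $P\ll Q$, and let $Y_1,\dots,Y_M$ be $P$-integrable with $\mathbb E_Qe^{tY_i}\le e^{\sigma^2t^2/2}$ for all $t>0$. Then*

$$\mathbb E_P\max_iY_i\le\sqrt{2\sigma^2\big(\log M+\mathrm{KL}(P\|Q)\big)}.$$

*Proof.* Let $Y=\max_iY_i$ and $f=dP/dQ$. By Jensen's inequality,

$$t\,\mathbb E_PY-\mathrm{KL}(P\|Q)=\mathbb E_P\log\frac{e^{tY}}f\le\log\mathbb E_Qe^{tY}\le\log M+\frac{\sigma^2t^2}2 .$$

Divide by $t$ and optimize. ∎

### Impossibility

Let $P$ be the law of $(\ell,X)$, and let $Q$ be its law when $\mu=0$. Include the rule's independent random seed, if any, in both laws.

Given $\ell$, the columns are i.i.d. under $P$. Their density with respect to $\mathcal N(0,I_n)$ is $1-\epsilon+\epsilon f$, where $f(x)=\exp(\tau\langle\ell,x\rangle-n\tau^2/2)$. The divergence of one column is at most $\epsilon n\tau^2/2$, by convexity. Since $\mathrm{KL}\le\chi^2$, it is also at most $\epsilon^2\operatorname{Var}_Qf=\epsilon^2(e^{n\tau^2}-1)$. Hence

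$$\mathrm{KL}(P\|Q)\le p\min\big\{\epsilon n\tau^2/2,\ \epsilon^2(e^{n\tau^2}-1)\big\}.$$

Under $Q$ the rule is independent of $\ell$, so $Y=\langle\hat\ell,\ell\rangle=n(1-2L)$ is a sum of $n$ independent uniform signs. Apply Lemma 1 to $Y$ and $-Y$, with $\sigma^2=n$:

$$\boxed{\ \mathbb E|1-2L|\le\left(\frac{2\log2}{n}+\min\Big\{s\tau^2,\ 2p\epsilon^2\,\frac{e^{n\tau^2}-1}{n}\Big\}\right)^{1/2}.}\tag{1}$$

Suppose $\alpha>\max(\eta_1,\eta_2)$. If $2\alpha>1-\beta$, then $s\tau^2\to0$. Otherwise $2\alpha>\theta$, so $n\tau^2\to0$, and the second entry of the minimum is asymptotic to $2p\epsilon^2\tau^2=2p^{2(\eta_1-\alpha)}\to0$. Since $\min(L,1-L)=\frac12-\frac12|1-2L|$, part 1 follows.

### Possibility

Fix an integer $N\in[s,p]$. The pair $(\hat\ell_N,\hat S_N)$ maximizes

$$u'X\mathbf 1_S=\tau\langle u,\ell\rangle\,|S\cap S_0|+u'Z\mathbf 1_S$$

over $u\in\{\pm1\}^n$ and $|S|=N$. As in [1], we compare it with a pair close to the truth. Let $k=\min(N,|S_0|)$. Choose an $N$-set $T$, depending only on $\mu$, with $|T\cap S_0|=k$.

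At $(\ell,T)$ the signal term equals $\tau nk$. At the maximizer it is at most $\tau n(1-L)k$, because $1-2L\le1-L$, $1-L\ge0$, and $0\le|\hat S_N\cap S_0|\le k$. Therefore

$$\tau nkL\le\max_{u,S}u'Z\mathbf 1_S-\ell'Z\mathbf 1_T .$$

The last term has mean zero. The maximum is over $2^n\binom pN$ variables with law $\mathcal N(0,nN)$. Lemma 1 with $P=Q$ gives

$$\tau n\,\mathbb E[kL]\le\sqrt{2nN\Big(n\log2+\log\tbinom pN\Big)}.$$

Finally, $L\le\mathbf 1\{k<s/2\}+2kL/s$, and $\mathbb P(k<s/2)\le4/s$ by Chebyshev's inequality. Thus

$$\boxed{\ \mathbb EL\le\frac4s+\left(\frac{8N}{s^2\tau^2}\Big(\log2+\frac1n\log\binom pN\Big)\right)^{1/2}.}\tag{2}$$

For $N=p$, the quantity under the root is $O(p^{2(\alpha-\eta_1)})$. For $N=\lceil s\rceil$, the bound $\log\binom pN\le N\log p$ shows that it is

$$O\Big(\frac1{s\tau^2}+\frac{\log p}{n\tau^2}\Big)=O\big(p^{2(\alpha-\eta_2)}\log p\big).$$

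This proves part 2 and **completes the proof of Theorem 1.** ∎

**Remark (colored noise).** Replace $Z$ by $AZB$, with $A$ and $B$ deterministic and invertible. Then $u'AZB\mathbf 1_S$ has variance at most $\|A\|^2\|B\|^2nN$, so (2) holds with $\tau/(\|A\|\|B\|)$ in place of $\tau$.

As observed in [1], $AZB$ is distributed as $cZ$ plus independent noise. We may take $c^{-1}=\|A^{-1}\|\|B^{-1}\|$, since its covariance dominates $c^2I$. The extra noise can be put in the random seed, so (1) holds with $\tau/c$ in place of $\tau$. Theorem 1 therefore persists when all four norms are at most $p^{o(1)}$. This includes [1, Theorem 1.5].

## 3. The IF-PCA transition

Fix $\theta,r\in(0,1)$ and $\frac12<\beta<1-\frac\theta2$. Keep $n=p^\theta$ and $\epsilon=p^{-\beta}$, and now take $\tau=(4r\log p/n)^{1/4}$. IF-PCA retains the columns with

$$\|x_j\|^2\ge n+2\sqrt{qn\log p}.$$

Let $\xi$ be the leading left singular vector of the retained matrix, and let $\cos(\xi,\ell)=|\langle\xi,\ell\rangle|/\sqrt n$.

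The boundary found in [1] is $\rho^*_\theta(\beta)=(1-\theta)\rho^*(b)$, where

$$b=\frac{\beta-\theta/2}{1-\theta}\in(\tfrac12,1),\qquad \rho^*(b)=\begin{cases}b-\frac12,&b\le\frac34,\\[2pt] (1-\sqrt{1-b})^2,&b>\frac34.\end{cases}$$

As in [1], put $q^*=4r$ if $r\le(\beta-\theta/2)/3$, and $q^*=(\beta-\theta/2+r)^2/(4r)$ otherwise.

We write *w.o.p.* for "with probability $1-O(p^{-C})$ for every $C$". All $o(1)$ terms are deterministic.

**Theorem 2.** *Fix $q\in(0,1)$, and set*

$$\gamma=1-\beta-(\sqrt q-\sqrt r)_+^2,\qquad \omega=\tfrac12\max(\theta,1-q).$$

1. *If $\gamma>\omega$, then $\cos(\xi,\ell)\ge1-o(1)$ w.o.p. If $\gamma<\omega$, then $\cos(\xi,\ell)\le o(1)$ w.o.p.*
2. *If $r>\rho^*_\theta(\beta)$, then $q^*\in(0,1)$, and $\gamma>\omega$ at $q=q^*$. If $r<\rho^*_\theta(\beta)$, then $\gamma<\omega$ for every $q$.*

This contains [1, Theorem 1.4] and the conjecture stated after it.

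### 3.1 Two lemmas on the sphere

If a top eigenvalue is multiple, we choose a uniformly random unit vector in its eigenspace. For $\xi$, this has probability zero once some column is retained.

For $u$ uniform on the unit sphere of $\mathbb R^n$,

$$\mathbb E\,u(1)^{2k}=\frac{(2k-1)!!}{n(n+2)\cdots(n+2k-2)}\le\frac{(2k-1)!!}{n^k},\qquad\text{so}\qquad 1\le\mathbb Ee^{tu(1)}\le e^{t^2/(2n)}.\tag{3}$$

The next lemma is the usual second-moment transfer argument, familiar from work on spiked matrices such as [6].

**Lemma 2.** *Suppose the unit vector $w$ is uniform under $Q$, up to sign, and $\mathbb E_Q(dP/dQ)^2\le e^K$. Then $P\big(nw(1)^2\ge2K+4t\big)\le2e^{-t}$ for $t>0$.*

*Proof.* By (3), the event has $Q$-probability at most $2e^{-K-2t}$. Apply Cauchy–Schwarz. ∎

We need to show that all *near*-maximizers of a rotation-invariant Gram form are nearly orthogonal to $e_1$. To do so, we stretch the first coordinate slightly. A near-maximizer correlated with $e_1$ would gain from the stretch. But by Lemma 2, the top eigenvector of the stretched matrix gains almost nothing.

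**Lemma 3 (stretching).** *Let $G=\sum_{j=1}^mR_j^2u_ju_j'$, where the $R_j>0$ are fixed and the $u_j$ are independent uniform unit vectors in $\mathbb R^n$. Let $0<\kappa\le\frac12$, $t>0$, and $h=(2m\kappa^2+4t)/n$. With probability at least $1-2(m+1)e^{-t}$, every unit vector $w$ satisfies*

$$w'Gw\le\|G\|\exp\big(2\kappa h-\tfrac23\kappa\,w(1)^2\big).$$

*Proof.* Put

$$D=\operatorname{diag}(\sqrt{1+\kappa},1,\dots,1),\qquad \tilde u_j=\frac{Du_j}{\|Du_j\|},\qquad \tilde G=\sum_jR_j^2\tilde u_j\tilde u_j',$$

and let $v$ be a top eigenvector of $\tilde G$.

The $\tilde u_j$ are distributed as the directions of a sample from $P=\mathcal N(0,D^2)^{\otimes m}$. If the sample came from $Q=\mathcal N(0,I)^{\otimes m}$, then $v$ would be uniform. A one-dimensional Gaussian integral gives

$$\mathbb E_Q(dP/dQ)^2=(1-\kappa^2)^{-m/2}\le e^{m\kappa^2}.$$

Apply Lemma 2 to $v$, and with $K=0$ to each $u_j$. With the stated probability, $v(1)^2\le h$ and $u_j(1)^2\le h$ for all $j$.

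For a unit vector $u$ we have $\|Du\|^2=1+\kappa u(1)^2$. Hence $\tilde G\preceq DGD\preceq e^{\kappa h}\tilde G$, and

$$\|DGD\|\le e^{\kappa h}\,v'\tilde Gv\le e^{\kappa h}(Dv)'G(Dv)\le e^{2\kappa h}\|G\|.$$

To finish, use $w'Gw\le\|DGD\|\,\|D^{-1}w\|^2$ and

$$\|D^{-1}w\|^2=1-\tfrac{\kappa}{1+\kappa}w(1)^2\le\exp\big(-\tfrac23\kappa\,w(1)^2\big).\qquad∎$$

### 3.2 Setup and two standard estimates

Condition on $\ell$ and rotate so that $\ell=\sqrt n\,e_1$. This changes neither the selection nor the cosine, which becomes $|\xi(1)|$. Null columns are $z_j$ and signal columns are $z_j+ae_1$, where

$$a^2=n\tau^2=2\sqrt{rn\log p}.$$

Write $R_j=\|x_j\|$. W.o.p., $|z_j(1)|\le\log p$ and $R_j^2\le2n$ for all $j$.

Let $X_0$ and $X_1$ contain the retained null and signal columns, and let $m_0$ and $m_1$ be their numbers. Put $H_i=X_iX_i'$. Then $\xi$ is the top eigenvector of $H=H_0+H_1$.

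**Counts.** Cramér's theorem [7, Ch. VIII] states that $\mathbb P(\chi^2_d\ge d+x\sqrt{2d})\sim1-\Phi(x)$ when $d\to\infty$ and $0\le x=o(d^{1/6})$.

Now $R_j^2$ is $x_j(1)^2$ plus an independent $\chi^2_{n-1}$ variable. When $|z_j(1)|\le\log p$, the first term is $o(a^2)$ for a null column and $(1+o(1))a^2$ for a signal column. The retention probabilities are therefore $p^{-q+o(1)}$ and $p^{-(\sqrt q-\sqrt r)_+^2+o(1)}$. By the binomial Chernoff bound, $|m_i-\mathbb Em_i|\le\frac12\mathbb Em_i+\log^2p$ w.o.p. Thus, w.o.p.,

$$m_0=p^{1-q+o(1)},\qquad m_1\le p^{\gamma_++o(1)},\qquad m_1=p^{\gamma+o(1)}\ \text{ if }\gamma>0.\tag{4}$$

**Noise.** The matrix Bernstein inequality [8] states that independent centered symmetric $d\times d$ matrices with $\|M_j\|\le\varrho$ and $\|\sum\mathbb EM_j^2\|\le V$ satisfy

$$\mathbb P\Big(\Big\|\sum M_j\Big\|\ge t\Big)\le2d\exp\Big(-\frac{t^2/2}{V+\varrho t/3}\Big).$$

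Let $y_1,\dots,y_m$ be independent and uniform on spheres of squared radius at most $2n$ in dimension $d\in\{n-1,n\}$. For $M_j=y_jy_j'-\|y_j\|^2I/d$ we may take $\varrho=2n$ and $V=8nm$. So, w.o.p.,

$$\Big\|\sum y_jy_j'-cI\Big\|\le(n+\sqrt{nm})\log^2p,\qquad c=\frac1d\sum\|y_j\|^2\le4m.$$

We use this twice. Given $\mathcal F=\sigma(\mu,R_1,\dots,R_p)$, the selection is fixed and the columns of $X_0$ are independent and uniform on spheres. Given also the first row of $X$, the same holds for the columns of $X_1$ with their first coordinates deleted.

Write $X_1=ae_1\mathbf 1'+Z_1$. The first row of $Z_1$ has squared norm at most $m_1\log^2p$. Hence, w.o.p., for some scalar $c$,

$$\|H_0-cI\|\le p^{\omega+\theta/2+o(1)},\qquad \|Z_1\|^2\le p^{o(1)}(n+m_1).\tag{5}$$

### 3.3 Proof of Theorem 2, part 1

Let $\Lambda=a^2m_1$. Below, $\delta>0$ is a sufficiently small constant.

**Case $\gamma>\omega$.** By (4) and (5), $\Lambda=p^{\gamma+\theta/2+o(1)}$ exceeds both $\|H_0-cI\|$ and $\|Z_1\|^2$ by a positive power of $p$. Also,

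$$\|H_1-\Lambda e_1e_1'\|\le2\sqrt\Lambda\,\|Z_1\|+\|Z_1\|^2 .$$

So, w.o.p., $H=cI+\Lambda(e_1e_1'+E)$ with $\|E\|\le p^{-\delta}$. The inequality $\xi'H\xi\ge e_1'He_1$ gives $\xi(1)^2\ge1-2p^{-\delta}$.

**Case $\gamma<\theta/2$.** By (4), $\Lambda\le p^{-\delta}n$ w.o.p. Condition on $\mathcal F$, on the event that this holds and all $R_j^2\le2n$.

Let $P$ be the conditional law of the retained directions $u_j=x_j/R_j$. Let $Q$ make them independent and uniform, so that $\xi$ is uniform under $Q$. Under $P$ the directions are independent, the null ones are uniform, and a signal direction has density proportional to $e^{aR_ju(1)}$. By (3), its normalizing constant is at least $1$, and

$$\mathbb E_Q(dP/dQ)^2\le\prod_{\text{retained signal }j}e^{2a^2R_j^2/n}\le e^{4\Lambda}.$$

Lemma 2 gives $\xi(1)^2\le8p^{-\delta}+4\log^2p/n$ w.o.p.

**Case $\theta/2\le\gamma<\omega$.** Here $\omega=(1-q)/2>\theta/2$. By (4) and (5), w.o.p. $m_0\ge n$ and

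$$\|H_1\|\le2\Lambda+2\|Z_1\|^2\le p^{\gamma+\theta/2+o(1)}\le p^{-3\delta}\sqrt{nm_0}.$$

Take $\kappa=p^{-\delta}\sqrt{n/m_0}$, which is $\mathcal F$-measurable. Retained columns have $R_j^2\ge n$, so $\|H_0\|\ge\operatorname{tr}H_0/n\ge m_0$. Thus $\|H_1\|\le p^{-2\delta}\kappa\|H_0\|$. For large $p$,

$$\xi'H_0\xi\ge\|H\|-\|H_1\|\ge\|H_0\|\,(1-p^{-2\delta}\kappa)\ge\|H_0\|\exp(-2p^{-2\delta}\kappa).$$

Apply Lemma 3 to $G=H_0$ given $\mathcal F$, with $t=\log^2p$ and $w=\xi$. W.o.p.,

$$\xi(1)^2\le3h+3p^{-2\delta}=9p^{-2\delta}+12\log^2p/n.\qquad∎$$

### 3.4 Proof of Theorem 2, part 2

Put $x=\sqrt{q/(1-\theta)}$ and $y=\sqrt{r/(1-\theta)}$. Then

$$\frac{\gamma-\omega}{1-\theta}=g(x):=1-b-(x-y)_+^2-\tfrac12(1-x^2)_+ .$$

On $(0,1)$ we have $g'(x)=x-2(x-y)_+$, and $g$ is nonincreasing for $x\ge1$. So $g$ is maximal at $\min(2y,1)$, with value

$$g_{\max}=\begin{cases}y^2-b+\frac12,&y\le\frac12,\\[2pt] 1-b-(1-y)_+^2,&y\ge\frac12.\end{cases}$$

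This is nondecreasing in $y$ and vanishes only at $y^2=\rho^*(b)$. It therefore has the sign of $r-\rho^*_\theta(\beta)$, which proves the second claim.

Now suppose $g_{\max}>0$. Let $x^*$ correspond to $q^*$, so $x^*=2y$ if $y^2\le b/3$ and $x^*=(b+y^2)/(2y)$ otherwise.

- **If $y^2\le b/3$,** then $y\ge\frac12$ would give $g_{\max}=2y-y^2-b\le2y-4y^2\le0$. So $x^*=2y<1$ is the maximizer, and $g(x^*)>0$.
- **If $b/3<y^2\le b$,** then $y\le x^*<2y$. Also $x^*<1$: this is clear for $y\le\frac12$, and otherwise it restates $g_{\max}=2y-y^2-b>0$. Since $(x^*-y)^2=(x^*)^2-b$, we get $g(x^*)=\frac12\big(1-(x^*)^2\big)>0$.
- **If $y^2>b$,** then $\sqrt b\le x^*<y$, so $g(x^*)\ge\frac12(1-b)>0$.

In every case $x^*<\max(1,y)$, so $0<q^*<\max(1-\theta,r)<1$. ∎
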